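# Rotating wormhole and its scalar stability at every spin

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the scalar perturbation of the exact spinning Morris–Thorne wormhole, whose two ends rotate relative to each other. We prove that its Schrödinger-like equation has no growing mode and no real-frequency mode, for every spin, multipole and field mass. We then prove that the energy of a general scalar wave stays uniformly bounded and that the wave decays, although the spacetime is superradiant and has an ergoregion but no horizon.

## I. Introduction

A traversable wormhole joins two asymptotically flat regions through a throat without a horizon [1]. Teo [2] gave its stationary and axially symmetric form. Kim [3] singled out a subclass in which the scalar wave equation separates, and obtained a Schrödinger-like radial equation and its solutions at large distance. Batic, Dutykh and Sukaiti [4] fixed the frame dragging in this subclass by the Einstein equations with an anisotropic fluid. The result is the exact spinning Morris–Thorne (MT) wormhole. The same dragging function appears in the slowly rotating Ellis wormhole [5].

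Rotation makes stability a delicate question. A bounded ergoregion without a horizon leads to Friedman's instability [6], and growing modes have been found numerically for a family of Kerr-like wormholes [7]. Konoplya and Zhidenko showed that separable wormholes with identical ends do not superradiate, while asymmetric ones can [8]. For the subextremal Kerr black hole, massless scalar waves are mode stable [9] and bounded [10], but massive ones can grow exponentially [11].

The closest work to ours is by Sukaiti, Batic and Dutykh [12], who studied the massless field on the spinning MT wormhole. They observed that Friedman's argument does not decide this case, and they confined the real modes away from the thresholds to the superradiant window. In their computation, for $m=1,2,3$ and dimensionless spins up to $19$, all converged modes were damped. They left the full scalar stability problem open.

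Here we solve that problem. Theorem 1 gives mode stability in the closed upper half-plane for all spins, multipoles and field masses. Theorem 2 gives uniform boundedness and decay for general solutions, with no symmetry assumed.

The new step is the exclusion of real superradiant modes. For black holes this is done by Whiting's transformation [9], or by the recent methods of [13]. Our radial equation has transcendental coefficients, and we instead compare two fluxes along the sides of a branch cut in the complex radial plane. Integral identities on complex paths go back to Hille, and complex radial contours are familiar from quasinormal mode theory [14]. The continuation in the spin follows Hartle and Wilkins [15]. For Theorem 2 we adapt the strategy of Dafermos, Rodnianski and Shlapentokh-Rothman [10]: multipliers at fixed frequency, the absence of trapping at superradiant frequencies, and an energy current that is conserved near the trapped orbits.

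We set $G=c=\hbar=1$ and take the throat radius $b_0$ as the unit of length.

## II. Rotating wormhole

In terms of the signed proper distance $x\in\mathbb R$, the metrics separated in [3] are

$$
ds^2=-dt^2+dx^2+r^2\left[d\theta^2+\sin^2\theta\,(d\phi-\Omega(x)\,dt)^2\right],\qquad r=\sqrt{1+x^2}. \tag{2.1}
$$

A constant in $\Omega$ can be removed by a rigid rotation of $\phi$, which shifts each frequency by a real number. In particular, the model with constant $\Omega$ is the static wormhole in rotating coordinates.

For the spinning MT wormhole, $(r^4\Omega')'=0$, where a prime means $d/dx$ [4]. In the frame that rotates with the throat,

$$
\Omega=-3JB(x),\qquad B=\arctan x+\frac{x}{1+x^2},\qquad B'=\frac{2}{r^4}. \tag{2.2}
$$

The function $B$ increases from $-\pi/2$ to $\pi/2$. Since $\Omega-\Omega(+\infty)\simeq 2J/r^3$ as $x\to+\infty$, the constant $J$ is the angular momentum.

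The Killing field $\partial_t+\Omega_0\partial_\phi$ has norm $-1+r^2\sin^2\theta\,(\Omega-\Omega_0)^2$. For $J\neq0$ this is positive somewhere, whatever $\Omega_0$ is [12]. Thus none of these Killing fields supplies a positive conserved energy.

## III. Perturbation of the wormhole

### A. Scalar perturbation

Consider $(\nabla^\alpha\nabla_\alpha-\mu^2)\Phi=0$ with $\mu\ge0$, and expand $\Phi=r^{-1}\sum\psi_{lm}(t,x)Y_{lm}(\theta,\phi)$. Each coefficient obeys

$$
D^2\psi-\psi''+V\psi=0,\qquad D=\partial_t+iA, \tag{3.1}
$$

where

$$
A=aB,\qquad a=-3Jm,\qquad V=\mu^2+\frac{L}{r^2}+\frac1{r^4},\qquad L=l(l+1).
$$

The reflection $x\to-x$ reverses $a$, so we assume $0\le a\le3|J|\sqrt L$. For $\psi=e^{-i\omega t}u(x)$,

$$
u''+Qu=0,\qquad Q=(\omega-A)^2-V. \tag{3.2}
$$

For $\mu=0$ this is the equation of [3], up to the sign convention for $\omega$. The term $r''/r=r^{-4}$ is printed with a spurious factor $2$ in the rotating potential there.

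The energy measured by the observers $n=\partial_t+\Omega\partial_\phi$ is

$$
E(t)=\int\left(|n\Phi|^2+|\Phi'|^2+r^{-2}|\nabla_{S^2}\Phi|^2+\mu^2|\Phi|^2\right)r^2\sin\theta\,dx\,d\theta\,d\phi=\sum_{l,m}E_{lm}(t),
$$

where

$$
E_{lm}=\int e[\psi_{lm}]\,dx,\qquad e[\psi]=|D\psi|^2+|\psi'|^2+V|\psi|^2 .
$$

It is positive but not conserved. Equation (3.1) gives

$$
\partial_te=2\,\mathrm{Re}(\overline{D\psi}\,\psi')'-2A'\,\mathrm{Im}(\bar\psi\psi'),\qquad \partial_t\,\mathrm{Im}(\bar\psi D\psi)=\mathrm{Im}(\bar\psi\psi')'.
$$

Hence, for any real Lipschitz function $s(x)$,

$$
\frac{d}{dt}\int\left[e-2s\,\mathrm{Im}(\bar\psi D\psi)\right]dx=-2\int(A'-s')\,\mathrm{Im}(\bar\psi\psi')\,dx. \tag{3.3}
$$

If $|s|\le\sqrt V/2$, the bracket lies between $e/2$ and $3e/2$. Taking $s=0$ and using $A'\le6|J|\sqrt V$ gives the crude bound

$$
E_{lm}(t)\le e^{6|Jt|}E_{lm}(0). \tag{3.4}
$$

### B. Asymptotic solutions

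Put

$$
A_\pm=\pm\frac{\pi a}{2},\qquad k_\pm=\omega-A_\pm,\qquad p_\pm=\sqrt{k_\pm^2-\mu^2}.
$$

We take $\mathrm{Im}\,p_\pm>0$ for $\mathrm{Im}\,\omega>0$ and extend continuously to real $\omega$. There $p_\pm$ is real with the sign of $k_\pm$ if $|k_\pm|>\mu$, and $\mathrm{Re}\,p_\pm=0$ otherwise.

We need outgoing solutions that remain continuous at the thresholds $p_\pm=0$. The free equation $H''+(p^2-L/x^2)H=0$ has the Riccati–Hankel solution

$$
H(p,x)=e^{ipx}\sum_{n=0}^{l}\frac{(l+n)!}{n!\,(l-n)!}\frac{(-ip)^{l-n}}{(2x)^n}.
$$

Let $G_0(x,y)$ solve the free equation in $y$, with $G_0=0$ and $\partial_yG_0=1$ at $y=x$. Set $h(x)=e^{-x\,\mathrm{Im}\,p}(|p|+1/x)^l$. For $y\ge x\ge1$ and $\mathrm{Im}\,p\ge0$, the standard Bessel function bounds [16] give

$$
|H|\le C_l\,h(x),\qquad |G_0(x,y)|\,h(y)\le C_l\,y\,h(x),
$$

and an $x$-derivative costs a factor $|p|+1/x$.

Since $U=p_+^2-L/x^2-Q$ is $O(x^{-3})$, the equation

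$$
u_+(x)=H(p_+,x)+\int_x^\infty G_0(x,y)\,U(y)\,u_+(y)\,dy
$$

is solved by iteration, locally uniformly in $(\omega,a)$. It defines a nonzero solution of (3.2), which we extend to all $x$. We define $u_-$ in the same way from $H(p_-,-x)$. As $x\to\pm\infty$:

- If $p_\pm\ne0$, then $u_\pm\sim(-ip_\pm)^le^{\pm ip_\pm x}$ and $u_\pm'/u_\pm\to\pm ip_\pm$.
- If $p_\pm=0$, then $u_\pm=O(|x|^{-l})$ and $u_\pm'=O(|x|^{-l-1})$.

The Wronskian $W=u_-u_+'-u_-'u_+$ is jointly continuous for $\mathrm{Im}\,\omega\ge0$ and $a\ge0$, and is analytic for $\mathrm{Im}\,\omega>0$. A *mode* is a nonzero solution proportional to both $u_+$ and $u_-$. It exists exactly when $W=0$.

## IV. Mode stability

**Theorem 1.** *For every $a\ge0$, $\mu\ge0$ and $l=0,1,2,\dots$, the Wronskian $W$ has no zero with $\mathrm{Im}\,\omega\ge0$.*

The proof occupies this section.

### A. Real frequencies outside the superradiant window

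Let $\omega$ be real, and let $u$ be proportional to $u_\pm$ near $\pm\infty$. With $j=\mathrm{Im}(\bar uu')$, the outward fluxes are

$$
j_\pm=\pm j(\pm\infty)=\mathrm{Re}\,p_\pm\lim_{x\to\pm\infty}|u|^2 . \tag{4.1}
$$

For a mode, $j$ is constant, so $j_++j_-=0$. This leaves two possibilities.

The first is $\mathrm{Re}\,p_+=\mathrm{Re}\,p_-=0$. Then $|k_\pm|\le\mu$. Since $A$ is monotone, $|\omega-A|\le\mu$ everywhere, and so $Q<0$. Also $\bar uu'\to0$ at both ends. Therefore $\int(|u'|^2-Q|u|^2)\,dx=0$, which forces $u=0$.

The second is that $p_+$ and $p_-$ are real with opposite signs. Since $k_+\le k_-$, this means

$$
a>0,\qquad k_+<-\mu,\qquad k_->\mu. \tag{4.2}
$$

This is the superradiant window $|\omega|<\pi a/2-\mu$. Flux conservation on the real line says nothing more here. For general step-like potentials, real modes of this kind are the "hyperradiant" modes of Bachelot [17].

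### B. The superradiant window

Suppose that $u$ is a mode satisfying (4.2). Then $v=\bar u$ also solves (3.2), and it is asymptotic to a nonzero multiple of $e^{i|p_\pm|x}$ as $x\to\pm\infty$.

The function $Q$ is analytic in the upper half of the $x$-plane cut along $[i,i\infty)$, so $v$ continues to this domain. Consider the two regions

$$
\pm\mathrm{Re}\,x\ge0,\qquad \mathrm{Im}\,x\ge0,\qquad |x|\ge2,
$$

each including its own side of the cut. In them $\arctan x=\pm\pi/2-\arctan(1/x)$, so $U_\pm=p_\pm^2-Q=O(|x|^{-2})$. On horizontal half-lines we solve

$$
v_\pm(x)=e^{i|p_\pm|x}+\int_0^\infty\frac{\sin(|p_\pm|s)}{|p_\pm|}\,U_\pm(x\pm s)\,v_\pm(x\pm s)\,ds .
$$

The iteration converges uniformly, because $\int_0^\infty|x\pm s|^{-2}ds\le\pi/(2|x|)$ and the exponential has constant modulus on each half-line. The solution $v_\pm$ is analytic. It is proportional to $v$ on the real axis, and hence throughout its region. It follows that

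$$
v,\ v'=O\!\left(e^{-|p_\pm|\,\mathrm{Im}\,x}\right) \tag{4.3}
$$

in the two regions. Thus $v$ decays at infinity along *both* sides of the cut.

Now put $x=\tan z$ and $R=v\cos z$. The cut half-plane becomes the half-strip $|\mathrm{Re}\,z|<\pi/2$, $\mathrm{Im}\,z>0$. Since $B=z+\sin z\cos z$, equation (3.2) becomes

$$
R_{zz}+PR=0, \tag{4.4}
$$

with

$$
P=\kappa^2-\mu^2\sec^4z-L\sec^2z,\qquad \kappa=(az-\omega)\sec^2z+a\tan z .
$$

The sides of the cut are $z=\pm\pi/2+i\tau$ with $\tau>0$. On them $\tan z=i\coth\tau$ and $\sec^2z=-1/\sinh^2\tau$, so

$$
\kappa=\frac{k_\pm+ia(\sinh\tau\cosh\tau-\tau)}{\sinh^2\tau}.
$$

The mass and centrifugal terms are real there. Hence

$$
\mathrm{Im}\,P=2ak_\pm\,\frac{\sinh\tau\cosh\tau-\tau}{\sinh^4\tau}, \tag{4.5}
$$

which has the sign of $k_\pm$ for all $\tau>0$.

Let $I_\pm(\tau)=\mathrm{Im}(\bar R\,\partial_\tau R)$ be the fluxes along the two sides. Since $\partial_\tau^2R=PR$, we have $dI_\pm/d\tau=|R|^2\,\mathrm{Im}\,P$. The limit $\tau\to0$ is $x\to i\infty$, so (4.3) gives $I_\pm(0^+)=0$. A nonzero analytic function cannot vanish on a whole side. Therefore (4.2) and (4.5) imply

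$$
I_+(\infty)<0<I_-(\infty). \tag{4.6}
$$

We now compute these limits at the top of the strip, which is the branch point $x=i$. Uniformly in $|\mathrm{Re}\,z|\le\pi/2$,

$$
P=-a^2+O(\tau e^{-2\tau}),\qquad \tau=\mathrm{Im}\,z\to\infty .
$$

Define $c_1(z)$ and $c_2(z)$ by

$$
R=c_1e^{az}+c_2e^{-az},\qquad R_z=a\left(c_1e^{az}-c_2e^{-az}\right).
$$

The functions $e^{\pm az}$ are bounded in the strip, so $(c_1,c_2)$ satisfies a first-order linear system with coefficients $O(\tau e^{-2\tau})$. By Gronwall's inequality it converges along every vertical line. Integration across the strip shows that the limit $(\alpha,\beta)$ is the same on all these lines. Using $\partial_\tau R=iR_z$, we find

$$
I_\pm(\infty)=a\left(|\alpha|^2e^{\pm\pi a}-|\beta|^2e^{\mp\pi a}\right),
$$

and therefore

$$
I_+(\infty)-I_-(\infty)=2a\sinh(\pi a)\left(|\alpha|^2+|\beta|^2\right)\ge0. \tag{4.7}
$$

This contradicts (4.6). Hence $W\ne0$ on the whole real axis, for every $a\ge0$.

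### C. Growing modes

Let $\mathrm{Im}\,\omega>0$, and let $u\in H^1(\mathbb R)$ solve $u''+Qu=-F$. Multiply by $\bar\omega\bar u$, integrate, and take the imaginary part:

$$
\mathrm{Im}\,\omega\int\left[|u'|^2+(V+|\omega|^2-A^2)|u|^2\right]dx=-\mathrm{Im}\left(\bar\omega\int\bar uF\,dx\right). \tag{4.8}
$$

For $F=0$ this confines the growing modes to $|\omega|<\pi a/2$, as in Howard's semicircle theorem [18]. In particular there are none at $a=0$.

Fix $a_0>0$ and consider the half-disk $|\omega|\le\pi a_0/2+1$, $\mathrm{Im}\,\omega\ge0$. For $0\le a\le a_0$, the function $W$ has no zero on the arc by (4.8), and none on the diameter by Secs. IV A and IV B. Its winding number along the boundary is therefore independent of $a$. This number counts the zeros inside, and it vanishes at $a=0$. Since $a_0$ is arbitrary, Theorem 1 is proved. ∎

## V. Boundedness and decay

Mode stability alone does not control a sum over infinitely many multipoles. For that we need estimates that are uniform in $l$ and $m$.

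**Theorem 2.** *Fix $J\in\mathbb R$ and $\mu\ge0$. There are constants $C=C(J,\mu)$ and $C_\rho=C(J,\mu,\rho)$ such that every solution $\Phi$ with smooth, compactly supported initial data satisfies*

$$
C^{-1}E(0)\le E(t)\le C\,E(0)\qquad(t\in\mathbb R), \tag{5.1}
$$

*and, for all $\rho>0$, $l$ and $m$,*

$$
\int_{-\infty}^\infty\int_{-\rho}^{\rho}\left(|\psi_{lm}'|^2+|\psi_{lm}|^2+\frac{e[\psi_{lm}]}{1+l}\right)dx\,dt\le C_\rho\,E_{lm}(0). \tag{5.2}
$$

*Moreover, $\sup|\Phi(t,\cdot)|\to0$ as $t\to\pm\infty$.*

Summing (5.2) shows that the local energy is integrable in time, with a loss of half an angular derivative.

We first fix some notation. Put $b=a/\sqrt L\in[0,3|J|]$, with $b=0$ if $l=0$. Define $x_*\ge0$ by $x_*\sqrt{1+x_*^2}=2b$. The points $\pm x_*$ will be the trapped orbits.

Choose $X>1+\sqrt{6|J|}$, depending only on $J$ and $\mu$, so large that $|A-A_\pm|\le\sqrt V/2$ for $\pm x\ge X$ and that Lemma 2 below holds. Then choose $\delta\in(0,1)$ with $48|J|(X+2)\,\delta\le1$. We may assume $\rho\ge X+3$. Set

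$$
K=[-\rho,\rho],\qquad N=\{x:\ \big||x|-x_*\big|<\delta\}\subset(-X,X).
$$

Below, $\|\cdot\|$ is the norm of $L^2(K)$, and the constants in $\lesssim$ are independent of $l$, $m$ and $\omega$.

### A. Estimate at real frequency

Let $F\in L^2$ be supported in $K$. By Theorem 1, the equation $u''+Qu=-F$ has, for $\mathrm{Im}\,\omega\ge0$, the unique outgoing solution

$$
u=G(\omega)F=-\frac1W\left[u_+(x)\int_{-\infty}^xu_-F\,dy+u_-(x)\int_x^\infty u_+F\,dy\right]. \tag{5.3}
$$

For real $\omega$ we have $j'=-\mathrm{Im}(\bar uF)$. Put

$$
\Lambda^2=\omega^2+L,\qquad T=\omega(j_++j_-)=-\omega\,\mathrm{Im}\int\bar uF\,dx.
$$

**Lemma 1.** *There are positive constants $C_0$ and $C_1$, independent of $l$, $m$ and real $\omega$, such that*

$$
\int_K\left(|u'|^2+|u|^2+\frac{\Lambda^2|u|^2}{1+l}\right)dx+\Lambda^2\int_{K\setminus N}|u|^2dx\le C_0\|F\|^2+C_1T. \tag{5.4}
$$

*For fixed $l$ and $m$ we also have $\|u'\|+(1+|\omega|)\|u\|\le C_{lm}\|F\|$ for all real $\omega$.*

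*Proof.* We show that, with uniform constants, every $(\omega,l,m)$ satisfies one of two alternatives:

- (i) $\|u'\|+(1+\Lambda)\|u\|\lesssim\|F\|$.
- (ii) $T\ge0$, and the left side of (5.4) is $\lesssim\|F\|^2+T$.

This suffices for (5.4). We choose $C_1$ to cover (ii). Under (i) we have $|T|\lesssim\|F\|^2$, so we only need to enlarge $C_0$.

If $\Lambda$ is bounded, there are finitely many pairs $(l,m)$ and $\omega$ lies in a compact set. Then (i) follows from (5.3), continuity and Theorem 1.

For large $\Lambda$, put $\sigma=\omega/\Lambda$, $\nu=\sqrt L/\Lambda$ and $z=\arctan x$. Then

$$
q:=\frac{Q}{\Lambda^2}=(\sigma-\nu bB)^2-\nu^2\cos^2z-\Lambda^{-2}(\mu^2+\cos^4z)
$$

is smooth on the closed interval $|z|\le\pi/2$. The parameters $(\sigma,\nu,b)$, with $\sigma^2+\nu^2=1$, range over a compact set. It is therefore enough to work near one parameter point, for all sufficiently large $\Lambda$. At that point the limit of $q$ as $\Lambda\to\infty$ is

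$$
q_0=(\sigma-\nu w_+)(\sigma-\nu w_-),\qquad w_\pm=bB\pm\frac1r .
$$

We have $w_+'=(2b-xr)/r^4$ and $w_-(x)=-w_+(-x)$. Hence the only critical point of $w_+$ is a nondegenerate maximum at $x_*$. Its value $w_*$ exceeds $w_+(\infty)=\pi b/2$, and $|w_\pm|\le w_*$ everywhere.

Fix $\gamma>0$ such that $\gamma|q|\le1$ whenever $\Lambda\ge1$. In each of three cases we choose a point $y$ and a constant $M\ge1$ so as to bound from below

$$
\Gamma=\tanh\!\big(M(z-z_0)\big)\,q_z+\gamma Mq^2,\qquad z_0=\arctan y.
$$

*Case A: $|\sigma|<\nu w_*$.* The sets $\{\nu w_+>\sigma\}$ and $\{\nu w_-<\sigma\}$ are nonempty open intervals covering $\mathbb R$. Their intersection $\{q_0<0\}$ is therefore a nonempty interval, and we take $y$ inside it.

The zeros of $q_0$ at finite $x$ are simple, so they are endpoints of this interval. Thus $(z-z_0)q_z\gtrsim1$ near them. Also $q_z/\cos z\to\pm2\nu^2$ as $z\to\pm\pi/2$, so $(z-z_0)q_z\gtrsim\cos z$ near both ends. On the remaining compact set $|q|\gtrsim1$. These bounds persist for nearby parameters and large $\Lambda$. A large $M$ then gives $\Gamma\gtrsim\cos z=1/r$.

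*Case B: $|\sigma|>\nu w_*$.* Here $q\gtrsim1$ everywhere. With $y=0$ and large $M$ we get $\Gamma\gtrsim1$.

*Case C: $|\sigma|=\nu w_*$.* Here $\nu>0$. The function $q_0$ is positive on $|z|\le\pi/2$, except for one nondegenerate double zero at $x=\mathrm{sgn}(\sigma)\,x_*$. For nearby parameters let $y$ be the nearby minimum of $q$. We shrink the neighborhood so that $\big||y|-x_*\big|<\delta/2$. Then $(z-z_0)q_z\gtrsim(z-z_0)^2$ near $z_0$, and $q\gtrsim1$ elsewhere. A large $M$ gives $\Gamma\gtrsim(z-z_0)^2$.

In Cases B and C we have $|\sigma|>\pi\nu b/2$. Thus $|\omega|\gtrsim\Lambda$, and both $k_\pm$ have the sign of $\omega$. By (4.1),

$$
0\le\Lambda(|j_+|+|j_-|)\lesssim T\qquad\text{in Cases B and C}. \tag{5.5}
$$

For real functions $f$ and $g$, the current

$$
\Pi=f\left(|u'|^2+Q|u|^2\right)+g\,\mathrm{Re}(\bar uu')-\tfrac12g'|u|^2
$$

satisfies

$$
\Pi'=(f'+g)|u'|^2+\left[fQ'+(f'-g)Q-\tfrac12g''\right]|u|^2-\mathrm{Re}\left[\bar F(2fu'+gu)\right].
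$$

Take $f=\sinh\big(M(z-z_0)\big)$ and $g=f'(1-\gamma q)$. Then $f'+g\ge r^{-2}$, $g''=O(r^{-4})$, and

$$
fQ'+(f'-g)Q=\Lambda^2r^{-2}\cosh\!\big(M(z-z_0)\big)\,\Gamma .
$$

At infinity, $\Pi(\pm\infty)=2f(\pm\infty)(\mathrm{Re}\,p_\pm)\,j_\pm$, and $|\mathrm{Re}\,p_\pm|\lesssim\Lambda$. Integration over $\mathbb R$ gives

$$
\int\frac{|u'|^2+\Lambda^2\Gamma|u|^2}{r^2}\,dx\lesssim\Lambda(|j_+|+|j_-|)+\int\frac{|u|^2}{r^4}\,dx+\|F\|\left(\|u'\|+\|u\|\right). \tag{5.6}
$$

In Cases A and B, put $S=\int(r^{-2}|u'|^2+\Lambda^2r^{-3}|u|^2)\,dx$. For large $\Lambda$, (5.6) gives

$$
S\lesssim\Lambda(|j_+|+|j_-|)+\|F\|S^{1/2}. \tag{5.7}
$$

In Case B, (5.5) and $T\lesssim\|F\|S^{1/2}$ give $S\lesssim\|F\|^2$, which implies (i).

In Case A we estimate the flux inside the barrier. Take a real bump function $\chi$ with $\int\chi^2=1$, supported near $y$ where $-Q\gtrsim\Lambda^2$. The equation gives

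$$
\int\chi^2\left(|u'|^2-Q|u|^2\right)dx=\tfrac12\int(\chi^2)''|u|^2dx+\mathrm{Re}\int\chi^2\bar uF\,dx .
$$

The left side is $\gtrsim\Lambda\int\chi^2|j|\,dx$, and the total variation of $j$ is at most $\|F\|\|u\|$. Hence

$$
\Lambda|j_\pm|\lesssim\Lambda^{-2}S+\|F\|S^{1/2}.
$$

For large $\Lambda$, (5.7) again gives (i).

In Case C, put $S=\int r^{-2}\big(|u'|^2+\Lambda^2(z-z_0)^2|u|^2\big)dx$. For a cutoff $\chi$ equal to $1$ near $y$, integration by parts gives

$$
\Lambda\int|\chi u|^2dx\le\int\left(|(\chi u)'|^2+\Lambda^2(x-y)^2|\chi u|^2\right)dx .
$$

It follows that $\Lambda\int r^{-2}|u|^2dx\lesssim S$. For large $\Lambda$, (5.5) and (5.6) therefore give $S\lesssim T+\|F\|^2$. In this case $\Lambda\lesssim1+l$, and $|z-z_0|\gtrsim1$ outside $N$. So $S$ controls the left side of (5.4), which proves (ii).

Finally, for fixed $(l,m)$ and $\omega\to\pm\infty$, the parameters tend to $(\pm1,0,b)$, which belongs to Case B. Bounded $\omega$ is covered by Theorem 1. This proves the last assertion. ∎

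### B. The far regions

**Lemma 2.** *Let $X$ be large enough, depending only on $J$ and $\mu$. Let $\psi$ be a smooth solution of (3.1) on $x>X$ with $\psi(t,X)=0$, compactly supported data and initial energy $\mathcal E$. Then its energy is at most $3\mathcal E$ at all times, and*

$$
\int_0^\infty\!\!\int_X^\infty x^{-9/2}e[\psi]\,dx\,dt\lesssim\mathcal E .
$$

*The analogous statement holds on $x<-X$.*

*Proof.* The energy bound follows from (3.3) with $s=A-A_+$. For the integral we use a Morawetz multiplier. Put

$$
\mathcal M=-\int_X^\infty\mathrm{Re}\left[\overline{D\psi}\,(2f\psi'+g\psi)\right]dx,\qquad f=1-\frac1x,\qquad g=x^{-2}-x^{-9/2}.
$$

Then $|\mathcal M|\lesssim\mathcal E$, and (3.1) gives

$$
\begin{aligned}
\frac{d\mathcal M}{dt}=f(X)|\psi'(t,X)|^2+\int_X^\infty\Big[&(f'+g)|\psi'|^2+(f'-g)\left(|D\psi|^2-V|\psi|^2\right)\\
&-\left(fV'+\tfrac12g''\right)|\psi|^2-2fA'\,\mathrm{Im}(\overline{D\psi}\,\psi)\Big]dx .
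\end{aligned}
$$

The last term is at most $\tfrac12x^{-9/2}|D\psi|^2+72J^2Lx^{-7/2}|\psi|^2$ in modulus. Also $\tfrac12g''\le3x^{-4}$, and $-fV'\ge\tfrac32Lx^{-3}$ for large $X$. After enlarging $X$, the integrand is at least

$$
\tfrac74x^{-2}|\psi'|^2+\tfrac12x^{-9/2}|D\psi|^2+\left(Lx^{-3}-\tfrac{13}4x^{-4}\right)|\psi|^2 .
$$

Hardy's inequality gives $\int x^{-4}|\psi|^2\le\tfrac49\int x^{-2}|\psi'|^2$. Since $\tfrac{13}9<\tfrac74$, we obtain $d\mathcal M/dt\gtrsim\int x^{-9/2}e\,dx$. Integration in time finishes the proof. The sign of $A'$ was not used, so the argument applies to the other end. ∎

### C. Local decay

Fix $(l,m)$, and write $\psi=\psi_{lm}$ and $E_0=E_{lm}(0)$. Equation (3.1) is invariant under $\psi(t,x)\to\overline{\psi(-t,x)}$, so it suffices to treat $t\ge0$.

We first reduce the problem to one with a source in $K$. Let $\chi_\pm$ be smooth cutoffs with values in $[0,1]$, equal to $0$ for $\pm x\le X+1$ and to $1$ for $\pm x\ge X+2$. Let $\psi^\pm$ be the solutions of Lemma 2 whose data are $\chi_\pm$ times the data of $\psi$. Let $\eta(t)$ rise smoothly from $0$ for $t\le0$ to $1$ for $t\ge1$. Set

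$$
\xi=\psi-\chi_+\psi^+-\chi_-\psi^-,\qquad v=\eta\,\xi .
$$

Then $D^2v-v''+Vv=F_0+F_1=:F$, where

$$
F_0=2\dot\eta\,D\xi+\ddot\eta\,\xi,\qquad F_1=\eta\sum_\pm\left(2\chi_\pm'(\psi^\pm)'+\chi_\pm''\psi^\pm\right).
$$

By finite propagation speed, $F_0$ is supported in $[0,1]\times K$. The term $F_1$ is supported in $[0,\infty)\times(K\setminus N)$. By (3.4) and Lemma 2,

$$
\iint\left(|F_0|^2+|F_1|^2\right)dx\,dt\lesssim E_0 .
$$

Next we justify the Fourier transform of $v$. By (3.4), $\hat v(\omega)=\int e^{i\omega t}v\,dt$ exists for large $\mathrm{Im}\,\omega$, and there it equals $G(\omega)\hat F(\omega)$.

By Theorem 1, the operator $G(\omega)$ on $L^2(K)$ is analytic in the upper half-plane and continuous on its closure. It is bounded on the real axis by Lemma 1. By (4.8), its norm is at most $2/\mathrm{Im}\,\omega$ for $|\omega|\ge\pi a+1$.

For real $\omega_0$ of large modulus, apply the maximum principle to $[(\omega-\omega_0)^2-1]\,G(\omega)$ on the rectangle $|\mathrm{Re}\,\omega-\omega_0|\le1$, $0\le\mathrm{Im}\,\omega\le1$. The polynomial cancels the factor $1/\mathrm{Im}\,\omega$ on the vertical sides, and has modulus at least $1$ on $\mathrm{Re}\,\omega=\omega_0$. Thus $G$ is bounded on the whole upper half-plane.

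The Paley–Wiener theorem now shows that $v\in L^2(\mathbb R\times K)$ and that $\hat v=G\hat F$ for almost every real $\omega$. The last assertion of Lemma 1 shows that $\partial_tv$ and $v'$ are also in $L^2(\mathbb R\times K)$. The constants in this justification may depend on $l$ and $m$, but they are not used again.

Integrate (5.4) over $\omega$. Since $C_1$ is independent of $\omega$, Plancherel's theorem gives

$$
\begin{aligned}
&\iint_K\left(|v'|^2+|v|^2+\frac{|\partial_tv|^2+L|v|^2}{1+l}\right)+\iint_{K\setminus N}\left(|\partial_tv|^2+L|v|^2\right)\\
&\qquad\le C_0\iint|F|^2+C_1\,\mathrm{Re}\iint\overline{\partial_tv}\,(F_0+F_1).
\end{aligned}
$$

In the last integral, the term with $F_0$ is $\lesssim E_0$ by the energy bounds on $0\le t\le1$. The term with $F_1$ is supported outside $N$, so the Cauchy–Schwarz inequality absorbs it into the left side at a cost $\lesssim E_0$.

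On $K$, the density $e[v]$ is comparable to $|\partial_tv|^2+|v'|^2+(1+L)|v|^2$. Adding back $(1-\eta)\xi$ and $\chi_\pm\psi^\pm$, we obtain (5.2) and also

$$
\int_0^\infty\!\!\int_{K\setminus N}e[\psi]\,dx\,dt\lesssim E_0 . \tag{5.8}
$$

### D. Energy bound and pointwise decay

For the energy bound take $\rho=X+3$. Let $\chi_0$ be a cutoff with values in $[0,1]$, equal to $1$ for $|x|\le X$ and to $0$ for $|x|\ge X+1$. In (3.3) choose

$$
s(x)=\chi_0(x)\int_{N\cap(-\infty,x)}A'(y)\,dy+\chi_+(A-A_+)+\chi_-(A-A_-).
$$

At each point at most one of the three terms is nonzero. The first is bounded by $24|J|\delta\sqrt L$, while $\sqrt V\ge\sqrt L/(X+2)$ on its support. Our choices of $X$ and $\delta$ therefore give $|s|\le\sqrt V/2$ everywhere.

Moreover, $A'-s'$ vanishes on $N$ and outside $K$, and $|A'-s'|\lesssim\sqrt L$. The right side of (3.3) is thus $\lesssim\int_{K\setminus N}e\,dx$ in modulus. By (5.8), $E_{lm}(t)\lesssim E_{lm}(0)$. Summing over $l$ and $m$ gives the upper bound in (5.1). Evolving backwards from time $t$ gives the lower bound.

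For pointwise decay, the Cauchy–Schwarz inequality and $\int r^2|(\psi/r)'|^2dx\le E_{lm}(t)$ give

$$
|\psi/r|^2\lesssim E_{lm}(0)\left(\frac\pi2-\arctan|x|\right). \tag{5.9}
$$

For any $\rho$, the function $\int_{-\rho}^\rho|\psi|^2dx$ is integrable in time by (5.2) and has a bounded derivative, so it tends to zero. Since $\psi'$ stays bounded in $L^2$, it follows that $\psi\to0$ uniformly on $[-\rho,\rho]$. With (5.9) this gives $\sup_x|\psi/r|\to0$.

For smooth data, $E_{lm}(0)$ decreases faster than any power of $l$, and $|Y_{lm}|\le\sqrt{2l+1}$. By (5.9) and dominated convergence of the sum over $l$ and $m$, we get $\sup|\Phi(t,\cdot)|\to0$. Theorem 2 is proved. ∎

## VI. Discussion

We have shown that test scalar fields of any mass are stable on the exact spinning MT wormhole at every angular momentum. This settles the scalar stability question of [12]. For this member of the family in [3], it extends the asymptotic solutions found there to global control of the time evolution.

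Superradiance is still present. In the window (4.2), flux conservation makes the reflected wave stronger than the incident one. The incident amplitude is proportional to $W$, so Theorem 1 shows that the amplification is always finite. The trapped frequencies of Case C lie strictly outside this window. A field mass only narrows the window and, in contrast with Kerr [11], produces no growing mode.

The proof of Theorem 1 uses the exact profile (2.2) through the sign in (4.5), so it does not cover other profiles such as $\Omega\propto r^{-3}$ on both sides of the throat. The stability of the coupled perturbations of the metric and the exotic matter is a separate problem, which we have not treated.

## References

1. M. S. Morris and K. S. Thorne, Am. J. Phys. **56**, 395 (1988).
2. E. Teo, Phys. Rev. D **58**, 024014 (1998).
3. S.-W. Kim, "Rotating wormhole and scalar perturbation," arXiv:gr-qc/0401036.
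4. D. Batic, D. Dutykh and M. E. Sukaiti, arXiv:2602.21906.
5. P. E. Kashargin and S. V. Sushkov, Grav. Cosmol. **14**, 80 (2008).
6. J. L. Friedman, Commun. Math. Phys. **63**, 243 (1978); G. Moschidis, Commun. Math. Phys. **358**, 437 (2018).
7. E. Franzin, S. Liberati, J. Mazza, R. Dey and S. Chakraborty, arXiv:2201.01650.
8. R. A. Konoplya and A. Zhidenko, arXiv:1004.1284 and arXiv:1606.00517.
9. B. F. Whiting, J. Math. Phys. **30**, 1301 (1989); Y. Shlapentokh-Rothman, Ann. Henri Poincaré **16**, 289 (2015).
10. M. Dafermos, I. Rodnianski and Y. Shlapentokh-Rothman, Ann. of Math. **183**, 787 (2016).
11. Y. Shlapentokh-Rothman, Commun. Math. Phys. **329**, 859 (2014).
12. M. E. Sukaiti, D. Batic and D. Dutykh, "Scalar quasinormal modes of the exact spinning Morris–Thorne wormhole," arXiv:2611.12838.
13. O. Petersen and A. Vasy, arXiv:2608.26034; P. Hintz, arXiv:2608.25868.
14. E. Hille, *Ordinary Differential Equations in the Complex Domain* (Wiley, 1976); L. Motl and A. Neitzke, Adv. Theor. Math. Phys. **7**, 307 (2003).
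15. J. B. Hartle and D. C. Wilkins, Commun. Math. Phys. **38**, 47 (1974).
16. R. G. Newton, J. Math. Phys. **1**, 319 (1960).
17. A. Bachelot, J. Math. Pures Appl. **83**, 1179 (2004).
18. L. N. Howard, J. Fluid Mech. **10**, 509 (1961).
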